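# Optimal bounds for fitting trees from average hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yim and Gilbert bounded the $\ell_1$ error of ultrametric and tree fitting by $4$ and $8$ times the total violation of the three- and four-point conditions. We obtain the optimal constants, $1$ and $2$, in the same running time. We also prove the cardinality-free bound $\mathrm{Tree}(s)\le\sqrt{10\,b\,\mathrm{Hyp}(s)}$ in the setting of Chatterjee and Sloman. This improves Yim's recent cube-root bound to the optimal exponent and answers his question. Finally, we determine the optimal growth rate for $\ell_p/\ell_q$ ultrametric and rooted tree fitting, for all $p$ and $q$.

## 1. Introduction

### Definitions

A *dissimilarity* $d$ assigns a nonnegative number to each unordered pair of distinct points of a set $X$. Write $n=|X|$ and $D=\max d$. Norms of dissimilarities are taken over unordered pairs. Fitted ultrametrics and tree metrics may vanish on distinct points.

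For a triple, $\mathrm{tp}(x,y,z)$ is its largest distance minus its second largest. For a quadruple, $\mathrm{fp}(w,x,y,z)$ is half the difference between the two largest of the sums
$$d(w,x)+d(y,z),\qquad d(w,y)+d(x,z),\qquad d(w,z)+d(x,y).$$
Let $\Delta=\Delta(d)$ be the vector of all values of $\mathrm{tp}$. Let $\Delta_w$ be the vector of values of $\mathrm{fp}$ on quadruples containing $w$, and let $\mathrm{AvgHyp}(d)$ be the mean of $\mathrm{fp}$ over all quadruples. A tree metric $d_T$ is *$w$-rooted* if $d_T(w,\cdot)=d(w,\cdot)$. A *bad triangle* of a graph $G$ is a triple spanning exactly two edges, and $B(G)$ is the number of bad triangles.

Chatterjee and Sloman [CS] consider a probability space $(S,\mathcal F,\mathbb P)$ and a symmetric measurable function $s:S^2\to[0,b]$. For independent random points $x,y,z$, they define
$$\mathrm{Hyp}(s)=\mathbb E\big(\min\{s(x,z),s(y,z)\}-s(x,y)\big)_+,\qquad
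\mathrm{Tree}(s)=\inf_{T,\ \alpha\ge0}\mathbb E\,|s(x,y)-\alpha\,(x,y)_o|.$$
Here $T$ ranges over *compatible* trees: those with a root $o$, leaf set $S$, finitely many other nodes, and a measurable set of leaves below each of these nodes. The number $(x,y)_o$ counts the edges shared by the paths from $o$ to $x$ and to $y$. As in [Y], we assume that the diagonal of $S^2$ is measurable. Atoms are allowed.

### Best previous results

* Gromov [G] found a $w$-rooted tree with $\|d-d_T\|_\infty=O(\log n)\,\|\Delta_w\|_\infty$.
* Yim and Gilbert [YG] showed that nested graphs $G_t$ admit nested partitions with at most $4B(G_t)$ disagreements at every level. They deduced $\|d-u\|_1\le4\|\Delta\|_1$ for an ultrametric $u$, and $\|d-d_T\|_1\le8\|\Delta_w\|_1$ for a $w$-rooted tree. For a suitable root, the latter is at most $8\binom{n-1}3\mathrm{AvgHyp}(d)$. They also posed the general $\ell_p/\ell_q$ problem.
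* Chatterjee and Sloman [CS] proved, by a regularity lemma, that small $\mathrm{Hyp}(s)$ forces small $\mathrm{Tree}(s)$ for fixed $b$.
* Yim [Y], in September 2026, proved $\mathrm{Tree}(s)\le(63/e)^{1/3}\,(b^2\,\mathrm{Hyp}(s))^{1/3}$. He gave examples with $\mathrm{Tree}(s)=\sqrt{b\,\mathrm{Hyp}(s)}$ and asked whether $\mathrm{Tree}(s)\le C\sqrt{b\,\mathrm{Hyp}(s)}$ always holds.

Approximation algorithms such as [CDKPT] address a different question. They compare their error with the optimum, whereas we bound the optimum itself.

### New results

**Theorem 1 (optimal exponent).** For every $s$ as above,
$$\mathrm{Tree}(s)\le\sqrt{10\,b\,\mathrm{Hyp}(s)}.$$
The number $10$ cannot be replaced by any number below $2$, even when $\mathrm{Hyp}(s)/b$ is required to be arbitrarily small.

By symmetry, $\mathrm{Hyp}(s)\le b/3$ always holds. Hence this bound is strictly smaller than Yim's whenever $\mathrm{Hyp}(s)>0$.

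**Theorem 2 (optimal constants).**

(a) Let $e_1,\dots,e_N$ be an ordering of the pairs of $X$, and let $G_t$ have edges $e_1,\dots,e_t$. In $O(n^2)$ time one can compute partitions $P_0,\dots,P_N$, each refining the next, such that $G_t$ and $P_t$ disagree on at most $B(G_t)$ pairs for every $t$.

(b) Every dissimilarity $d$ admits an ultrametric $u$ with
$$\|d-u\|_1\le\min\Big\{\|\Delta\|_1,\ \sqrt{5nD\|\Delta\|_1}\Big\}.$$

(c) For every metric $d$ on $n\ge4$ points and every $w$, there is a $w$-rooted tree metric with
$$\|d-d_T\|_1\le2\min\Big\{\|\Delta_w\|_1,\ \sqrt{5nD\|\Delta_w\|_1}\Big\}.$$
For a suitable $w$, this gives
$$\|d-d_T\|_1\le\min\Big\{2\tbinom{n-1}3\mathrm{AvgHyp}(d),\ \tbinom n2\sqrt{\tfrac{40}3D\,\mathrm{AvgHyp}(d)}\Big\}.$$

The coefficients of $B(G_t)$, $\|\Delta\|_1$ and $\|\Delta_w\|_1$ in the linear bounds are optimal for every $n\ge4$. All the fits are computed deterministically in polynomial time. The linear bounds take $O(n^2\log n)$ time, or $O(n^3\log n)$ when all roots are tried, as in [YG].

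Let $F_{p,q}(n)$ be the least constant such that every dissimilarity on $n$ points admits an ultrametric $u$ with $\|d-u\|_p\le F_{p,q}(n)\|\Delta\|_q$.

**Theorem 3 (all norms).** Let $n\ge4$.

(a) If $1\le q\le p\le\infty$, then $F_{p,q}(n)=\Theta(\min\{q,\log n\})$, with absolute constants.

(b) If $1\le p<q\le\infty$, then $F_{p,q}(n)=\Theta(n^{2/p-2/q})$, with constants depending only on $p$ and $q$.

The corresponding constant for $w$-rooted tree fitting of metrics on $n+1$ points, in terms of $\|\Delta_w\|_q$, is exactly $2F_{p,q}(n)$.

The theorems of Yim–Gilbert and Gromov are, up to constants, the endpoints $p=q=1$ and $p=q=\infty$ of part (a).

**Borrowed ideas.** Integrating bad triangles over thresholds comes from [YG]. The passage from ultrametrics to rooted trees is standard [ABFPT, CDKPT]. Our main device replaces a dense set by copies of a random member. It is related to Zykov symmetrization and to random pivoting [ACN]. The point is that the bad triangles destroyed by this operation pay for its cost at all later thresholds at once.

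## 2. Contracting dense sets

Let $V$ be a finite set with weights $\mu(x)>0$ and total weight $M$. For a symmetric $f:V^2\to[0,b]$, with arbitrary diagonal, put
$$H(f)=\sum_{(x,y,z)\in V^3}\mu(x)\mu(y)\mu(z)\big(f(x,y)-\max\{f(x,z),f(y,z)\}\big)_+ .$$

**Theorem 4.** One can compute in polynomial time a symmetric $u:V^2\to[0,b]$ such that $u(x,y)\le\max\{u(x,z),u(y,z)\}$ for all $x,y,z$, and
$$\sum_{(x,y)\in V^2}\mu(x)\mu(y)\,|f(x,y)-u(x,y)|\le\sqrt{10\,Mb\,H(f)}.$$

In this section a *graph* is a symmetric subset of $V^2$, so loops may be present or absent. For $R\subseteq V^2$ write $|R|=\sum_{(x,y)\in R}\mu(x)\mu(y)$. Let $N(z)=\{x:(x,z)\in G\}$ and
$$\beta(G)=\sum_z\mu(z)\,|N(z)^2\setminus G|.$$
This is the total weight of the ordered *bad triples* $(x,y,z)$, those with $(x,z),(y,z)\in G$ and $(x,y)\notin G$. With $G_t(f)=\{(x,y):f(x,y)\le t\}$, we have
$$H(f)=\int_0^b\beta(G_t(f))\,dt,\qquad
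\sum_{x,y}\mu(x)\mu(y)|f(x,y)-u(x,y)|=\int_0^b|G_t(f)\,\triangle\,G_t(u)|\,dt. \tag{1}$$

Fix $\lambda>0$. For $x\in K\subseteq V$, define
$$\nu_K(x)=\mu\{y\in K\setminus\{x\}:(x,y)\notin G\}+\tfrac12\mu(x)\,\mathbf 1[(x,x)\notin G].$$
Call a nonempty set $K$ *dense* if
$$2\nu_K(x)\le\mu(K)-\lambda\qquad\text{for all }x\in K.$$
A dense set stays dense when edges are added. A singleton $\{x\}$ is dense exactly when $x$ has a loop and $\mu(x)\ge\lambda$. We call such a vertex *heavy*.

For $r\in K$, obtain $G^r$ from $G$ as follows. Add all of $K^2$. For $x\in K$ and $z\notin K$, make $x$ adjacent to $z$ exactly when $(r,z)\in G$. Leave all other pairs unchanged.

**Lemma 5.** Let $K$ be dense, and choose $r\in K$ with probability $\mu(r)/\mu(K)$. Then
$$\mathbb E\,|G\triangle G^r|\le\frac2\lambda\big(\beta(G)-\mathbb E\,\beta(G^r)\big).$$

*Proof.* Put $m=\mu(K)$. Let $\beta_i$ be the weight of the bad triples of $G$ with exactly $i$ coordinates in $K$. Triples with no coordinate in $K$ are unaffected by the operation. By the choice of probabilities, the bad triples of $G^r$ with one coordinate in $K$ have expected weight $\beta_1$. No triple with two or more coordinates in $K$ is bad in $G^r$. Thus
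$$\beta(G)-\mathbb E\,\beta(G^r)=\beta_2+\beta_3 .$$

*Changes inside $K$.* Let $(x,y)\in K^2\setminus G$. The vertices of $K$ that are not common neighbours of $x$ and $y$ have weight at most $\nu_K(x)+\nu_K(y)\le m-\lambda$. Indeed, if $x\ne y$, then $x$ is counted in $\nu_K(y)$ and $y$ is counted in $\nu_K(x)$. If $x=y$, the two half-weights account for $x$.

So $x$ and $y$ have common neighbours of total weight at least $\lambda$ in $K$. Therefore $|K^2\setminus G|\le\beta_3/\lambda$.

*Changes between $K$ and a vertex $z\notin K$.* Let $A=N(z)\cap K$ and $a=\mu(A)$. The expected weight of the changed ordered pairs between $K$ and $z$ is
$$2\mu(z)\Big(\frac am(m-a)+\frac{m-a}m\,a\Big)=4\mu(z)\frac{a(m-a)}m .$$
Counting from the lighter side, the non-edges in $A\times(K\setminus A)$ have weight at most
$$\min\{a,m-a\}\,\frac{m-\lambda}2\le a(m-a)\frac{m-\lambda}m .$$
Hence the edges in $A\times(K\setminus A)$ have weight at least $\lambda a(m-a)/m$. Each such edge $(c,x)$ gives two bad triples, $(x,z,c)$ and $(z,x,c)$. So $z$ contributes at least $2\mu(z)\lambda a(m-a)/m$ to $\beta_2$.

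Summing over $z$ gives $\mathbb E|G\triangle G^r|\le(2\beta_2+\beta_3)/\lambda$. ∎

**Lemma 6.** Let $L$ be the set of loops at heavy vertices of $G$. There is a polynomial-time procedure that either finds a dense set with at least two vertices or certifies that
$$|G\setminus L|\le\frac54\lambda M+\frac2\lambda\beta(G). \tag{2}$$

*Proof.* If a heavy vertex $x$ has a neighbour $y\ne x$, then $K=\{x,y\}$ is dense, because $\nu_K(x)=0$ and $2\nu_K(y)\le\mu(y)\le\mu(K)-\lambda$. So assume that heavy vertices have no neighbours but themselves.

For each non-heavy vertex $z$, start with $K=N(z)$. While $K$ is nonempty and not dense, delete a vertex $x$ with $2\nu_K(x)>\mu(K)-\lambda$. Since $N(z)$ contains no heavy vertex, any dense set reached has at least two vertices, and we return it.

Suppose instead that every such process ends with the empty set. Deleting $x$ from $K$ removes non-edges of weight
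$$2\mu(x)\nu_K(x)\ \ge\ \mu(x)(\mu(K)-\lambda)_+\ \ge\ \int_{\mu(K)-\mu(x)}^{\mu(K)}(a-\lambda)_+\,da .$$
With $m_z=\mu(N(z))$, summing over the deletions gives $|N(z)^2\setminus G|\ge\frac12(m_z-\lambda)_+^2$. Since $a\le\lambda/4+a^2/\lambda$ for all real $a$,
$$m_z\le\lambda+(m_z-\lambda)_+\le\frac54\lambda+\frac2\lambda|N(z)^2\setminus G| .$$
Multiply by $\mu(z)$ and sum over the non-heavy vertices to obtain (2). ∎

**Proof of Theorem 4.** If $H(f)=0$, take $u=f$. Assume $H(f)>0$.

We maintain a partition of $V$, initially into singletons, and a symmetric function $g$ that is constant on products of parts, initially $g=f$. We apply Lemmas 5 and 6 to the quotient, whose vertices are the parts with their total weights. We identify a graph on the quotient with its lift to $V^2$. Lifting preserves $|\cdot|$ and $\beta$.

Let $\tau$ run in increasing order through the values below $b$ in $\{0\}\cup f(V^2)$. At each $\tau$, apply Lemma 6 to $G_\tau(g)$ repeatedly until it certifies (2). Whenever it returns a dense set $K$, perform the following contraction.

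For $r\in K$, define the symmetric function $g^r$ to be $0$ on $K^2$, to be $g(r,z)$ on $K\times\{z\}$ for $z\notin K$, and to equal $g$ elsewhere. Then $G_t(g^r)=G_t(g)^r$ for all $t\ge0$. The set $K$ is dense in $G_t(g)$ for every $t\ge\tau$, and the distribution of $r$ in Lemma 5 does not depend on $t$. Integrating that lemma, we find an $r\in K$ with
$$\int_\tau^b|G_t(g)\triangle G_t(g^r)|\,dt\le\frac2\lambda\int_\tau^b\big(\beta(G_t(g))-\beta(G_t(g^r))\big)\,dt. \tag{3}$$
Find it by trying all $r$, replace $g$ by $g^r$, and merge the parts in $K$.

There are fewer than $|V|$ contractions, and $g$ always takes values in $\{0\}\cup f(V^2)$. So the procedure runs in polynomial time.

Let $f=f_0,f_1,\dots$ be the successive functions, and let $\tau_j$ be the threshold at which $f_j$ was created. For $t\in[0,b)$, let $J(t)$ be the number of contractions with $\tau_j\le t$, and put $G_t^*=G_t(f_{J(t)})$. This is the graph for which (2) was certified at the last threshold $\tau\le t$. Let $L_t$ be the union of the sets $C^2$ over its heavy parts $C$. Then $L_t\subseteq G_t^*$ and
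$$|G_t^*\setminus L_t|\le\frac54\lambda M+\frac2\lambda\beta(G^*_t). \tag{4}$$

Each $L_t$ is symmetric and transitive. A heavy part either stays heavy or is absorbed into a larger heavy part, so $L_t$ increases with $t$. Put $L_b=V^2$ and
$$u(x,y)=\min\{t:(x,y)\in L_t\}.$$
Then $G_t(u)=L_t$, and $u$ satisfies the ultrametric inequality.

By the triangle inequality, (3), and telescoping at each $t$,
$$\int_0^b|G_t(f)\triangle G_t^*|\,dt\le\sum_j\int_{\tau_j}^b|G_t(f_{j-1})\triangle G_t(f_j)|\,dt\le\frac2\lambda\int_0^b\big(\beta(G_t(f))-\beta(G_t^*)\big)\,dt .$$
Add the integral of (4). The terms $\beta(G_t^*)$ cancel, and by (1) the total error is at most
$$\frac54\lambda Mb+\frac2\lambda H(f).$$
Taking $\lambda=\sqrt{8H(f)/(5Mb)}$ finishes the proof. ∎

## 3. Proof of Theorem 1

**Upper bound.** Fix $\varepsilon>0$. Linear combinations of indicators of measurable rectangles are dense in $L^1(\mathbb P\otimes\mathbb P)$. After symmetrizing and truncating, we obtain a finite measurable partition $V$ of $S$ and a symmetric $s':S^2\to[0,b]$, constant on products of cells, with $\mathbb E|s-s'|\le\varepsilon$. Null cells can be absorbed into a cell of positive measure. Also $\mathrm{Hyp}(s')\le\mathrm{Hyp}(s)+3\varepsilon$.

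Apply Theorem 4 with $\mu=\mathbb P$ and $f=b-s'$, so that $M=1$ and $H(f)=\mathrm{Hyp}(s')$. The function $v=b-u$, viewed on $S^2$, satisfies
$$v(x,y)\ge\min\{v(x,z),v(y,z)\},\qquad \mathbb E|s'-v|\le\sqrt{10\,b\,\mathrm{Hyp}(s')}.$$

Fix $\alpha>0$. For each integer $j\ge0$, the relation $v(x,y)\ge j\alpha$ is symmetric and transitive. It is therefore an equivalence relation on $\{x:v(x,x)\ge j\alpha\}$, and its classes are unions of cells. Take these classes as the nodes of depth $j$. The root is the single class of depth $0$, and each other class is joined to the class of depth $j-1$ containing it. Attach each $x\in S$ as a leaf to the deepest class containing it.

This tree is compatible, and
$$(x,y)_o=\lfloor v(x,y)/\alpha\rfloor+\mathbf 1[x=y].$$
So $|\alpha(x,y)_o-v(x,y)|\le\alpha$, and
$$\mathrm{Tree}(s)\le\varepsilon+\alpha+\sqrt{10\,b\,(\mathrm{Hyp}(s)+3\varepsilon)} .$$
Let $\alpha,\varepsilon\to0$.

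**Lower bound.** Let $S$ be uniform on $n$ points, and let $s$ be $b$ times the adjacency matrix of the random graph $G(n,1/2)$. With probability tending to $1$, $\mathrm{Hyp}(s)=(1/8+o(1))b$.

There are at most $(n+1)^n$ symmetric transitive relations on $S$. By Hoeffding's inequality and a union bound, with probability tending to $1$ each of them differs from the graph on at least $(1/2-o(1))n^2$ ordered pairs. For any tree, each relation $\alpha(x,y)_o>t$ is symmetric and transitive. Integrating over $t\in(0,b)$ gives $\mathrm{Tree}(s)\ge(1/2-o(1))b$. Thus
$$\mathrm{Tree}(s)^2\ge(2-o(1))\,b\,\mathrm{Hyp}(s).$$

Now take $k$ disjoint copies of equal mass, with $s=0$ between copies. This divides $\mathrm{Hyp}$ by $k^2$ and the lower bound on $\mathrm{Tree}$ by $k$. The ratio is preserved while $\mathrm{Hyp}(s)/b\to0$. ∎

## 4. Majority linkage and the proof of Theorem 2

In this section graphs are simple and unweighted, and $|\cdot|$ denotes cardinality. Let $e(Y,Z)$ be the number of edges between disjoint sets $Y$ and $Z$.

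**Algorithm.** Start with singleton clusters and insert $e_1,e_2,\dots$ in order. When the inserted edge joins distinct clusters $Y$ and $Z$, merge them if now
$$e(Y,Z)>\tfrac12|Y||Z|.$$
Let $P_t$ be the partition after step $t$. This is a form of classical linkage by the median inter-cluster distance; our contribution is its analysis.

After each step, any two distinct clusters satisfy $e(Y,Z)\le\frac12|Y||Z|$. Indeed, both sides are additive when a cluster is formed as a union of two others. With a table of the counts $e(Y,Z)$, an insertion takes $O(1)$ time and a merge takes $O(n)$ time. The list of merges is therefore computed in $O(n^2)$ time.

**Lemma 7.** From the moment a cluster $C$ is formed, every $A\subseteq C$ satisfies
$$e(A,C\setminus A)\ge\frac{2|A|\,|C\setminus A|}{|C|}. \tag{5}$$

*Proof.* Let $\psi(a)=\max\{1,|a|\}$. We prove by induction the stronger inequality
$$e(A,C\setminus A)\ge|C|-\psi(2|A|-|C|). \tag{6}$$
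Its right side is $2\min\{|A|,|C\setminus A|\}$ if $|A|\ne|C|/2$. Otherwise it is $|C|-1\ge|C|/2$. So (6) implies (5).

Inequality (6) holds for singletons and is preserved by adding edges. Suppose $C=Y\cup Z$ has just been formed. Put
$$a=2|A\cap Y|-|Y|,\qquad c=2|A\cap Z|-|Z|.$$
The set $A$ separates exactly $(|Y||Z|-ac)/2$ pairs of $Y\times Z$. Fewer than $|Y||Z|/2$ pairs of $Y\times Z$ are non-edges. So the number $k$ of separated edges in $Y\times Z$ is a nonnegative integer with $k>-ac/2$.

By (6) for $Y$ and for $Z$, it suffices to show that
$$k\ge R:=\psi(a)+\psi(c)-\psi(a+c).$$
Let $i=\min\{|a|,|c|\}$. There are four cases.

* If $ac>0$, then $R=0$.
* If $ac=0$, then $R=1$, and $k>0$.
* If $ac<0$ and $|a|=|c|$, then $R=2i-1$, and $k>i^2/2\ge2i-2$.
* If $ac<0$ and $|a|\ne|c|$, then $R=2i$, and $k>i(i+1)/2\ge2i-1$. The last inequality is $(i-1)(i-2)\ge0$, which holds for integers.

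Since $k$ is an integer, $k\ge R$ in each case. ∎

**Lemma 8.** Suppose that disjoint sets $Y$ and $Z$ both satisfy (5) for all their subsets, and let $\rho=e(Y,Z)/(|Y||Z|)$. Then at least $\min\{\rho,1-\rho\}|Y||Z|$ bad triangles lie in $Y\cup Z$ and meet both sets.

*Proof.* Let $\varphi(y,z)$ be the edge indicator on $Y\times Z$, with the uniform measure. For $z\in Z$, every edge between $N(z)\cap Y$ and $Y\setminus N(z)$ forms a bad triangle with $z$. By (5), there are at least $2|Y|\operatorname{Var}_y\varphi(y,z)$ such edges. The same holds with $Y$ and $Z$ exchanged. So the number of bad triangles in question is at least
$$2|Y||Z|\big(\mathbb E_z\operatorname{Var}_y\varphi+\mathbb E_y\operatorname{Var}_z\varphi\big).$$
The two-variable Efron–Stein identity states that
$$\mathbb E_z\operatorname{Var}_y\varphi+\mathbb E_y\operatorname{Var}_z\varphi=\operatorname{Var}\varphi+\mathbb E(\varphi-\mathbb E_y\varphi-\mathbb E_z\varphi+\mathbb E\varphi)^2.$$
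Finally, $2\operatorname{Var}\varphi=2\rho(1-\rho)\ge\min\{\rho,1-\rho\}$. ∎

**Proof of Theorem 2(a).** Fix $t$. Call $\{Y,Z\}$ a *block* if $Y$ and $Z$ are distinct clusters of $P_t$, or if they were merged with each other at or before step $t$. Every pair of points runs between the two sides of exactly one block.

In a block of the first kind, the density $\rho$ in $G_t$ is at most $1/2$, and the disagreements are the edges. In a block of the second kind, $\rho>1/2$, and the disagreements are the non-edges. Either way, the block has $\min\{\rho,1-\rho\}|Y||Z|$ disagreements.

Lemmas 7 and 8 supply at least that many bad triangles of $G_t$. Each of them has two of its three pairs in the block, so no triangle is supplied for two different blocks. Summing over blocks proves (a). ∎

**Proof of Theorem 2(b).** Sort the pairs by $d$ and run the algorithm. It ends with a single cluster. Let $u(x,y)=d(e_t)$, where $t$ is the step at which $x$ and $y$ are first joined. This is an ultrametric.

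By (a), the graphs $\{d\le\theta\}$ and $\{u\le\theta\}$ differ on at most $B(\{d\le\theta\})$ pairs, for every $\theta\ge0$. A triple is bad for an interval of thresholds of length $\mathrm{tp}$. Integrating over $\theta$ gives $\|d-u\|_1\le\|\Delta\|_1$.

For the second bound, apply Theorem 4 with unit weights, $b=D$, and $f=d$ with zero diagonal. Then $M=n$ and $H(f)=2\|\Delta\|_1$. Discarding the diagonal of the output gives an ultrametric with $2\|d-u\|_1\le\sqrt{20nD\|\Delta\|_1}$. Take the better of the two fits. ∎

We include the standard reduction to rooted trees for completeness.

**Lemma 9.** Let $d$ be a metric and $w\in X$. There is a dissimilarity $f$ on $X\setminus\{w\}$, with values in $[0,D]$ and $\Delta(f)=\Delta_w(d)$, such that every ultrametric $u$ on $X\setminus\{w\}$ yields a $w$-rooted tree metric with $\|d-d_T\|_p\le2\|f-u\|_p$ for all $p$.

*Proof.* Put $h(x)=d(w,x)$, $g(x,y)=\frac12(h(x)+h(y)-d(x,y))$, and $f=D-g$. The triangle inequality gives $0\le g(x,y)\le\min\{h(x),h(y)\}$. On a triple, $f(x,y)-\frac12(d(x,y)+h(z))$ is symmetric in $x,y,z$. Hence $\Delta(f)=\Delta_w(d)$.

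Define
$$v(x,y)=\min\{(D-u(x,y))_+,\,h(x),\,h(y)\}.$$
Then $|g-v|\le|f-u|$ and $v(x,y)\ge\min\{v(x,z),v(y,z)\}$. Take a segment $[0,h(x)]$ for each $x$, and glue the segments of $x$ and $y$ along $[0,v(x,y)]$. The last inequality makes this gluing transitive, and the result is a tree. Place $w$ at $0$ and each $x$ at the end of its segment. Then $d_T(x,y)=h(x)+h(y)-2v(x,y)$, so $|d-d_T|=2|g-v|$. ∎

**Proof of Theorem 2(c).** The first bound follows from (b) and Lemma 9. The mean of $\|\Delta_w\|_1$ over $w$ is $\binom{n-1}3\mathrm{AvgHyp}(d)$. Together with $n\binom{n-1}3\le\frac23\binom n2^2$, this gives the second bound. ∎

**Optimality.** We use the example from [YG]. Let $d(x_1,x_2)=d(x_1,x_3)=1$, and let all other distances be $2$.

The graph $\{d\le1\}$ has one bad triangle and disagrees with every partition. Also $\|\Delta\|_1=1$, and every ultrametric has error at least $1$ on $\{x_1,x_2,x_3\}$.

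For $w=x_4$ we have $\|\Delta_w\|_1=1/2$. The three pair sums on $\{x_1,\dots,x_4\}$ are $3,3,4$. In a tree metric the two largest sums are equal, so every tree metric has error at least $1$. ∎

## 5. Proof of Theorem 3

### A randomized algorithm

Maintain clusters, each with a representative point, starting from singletons. Let $m(x)$ be the size of the cluster represented by $x$, with $m(x)=0$ if $x$ is no longer a representative. Repeat the following $n-1$ times.

1. Choose the two representatives $x,y$ with smallest $d(x,y)$, breaking ties by a fixed order.
2. Set $u=d(x,y)$ on all pairs between their two clusters, and merge the clusters.
3. Keep $x$ as the representative with probability $m(x)/(m(x)+m(y))$. Otherwise keep $y$.

The set of representatives only shrinks, so the merge heights are nondecreasing. Hence $u$ is an ultrametric. The algorithm does not depend on $p$.

**Proposition 10.** For every $1\le p<\infty$, $\ \mathbb E\|d-u\|_p^p\le(7p)^p\|\Delta\|_p^p$.

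*Proof.* Let $\mathcal F_i$ be the history of the first $i$ steps. If step $i$ merges $x$ and $y$, define, using the sizes before that step,
$$W_i=m(x)+m(y),\qquad R_i=m(x)m(y)\sum_{z\ne x,y}m(z)\,\mathrm{tp}(x,y,z)^p.$$

Consider the potential
$$\Phi=\sum_{\{z_1,z_2,z_3\}}m(z_1)m(z_2)m(z_3)\,\mathrm{tp}(z_1,z_2,z_3)^p .$$
At step $i$, the terms containing both $x$ and $y$ vanish. Every other term keeps its conditional expectation. So the conditional expected decrease of $\Phi$ is $R_i$. Since $\Phi$ starts at $\|\Delta\|_p^p$ and ends at $0$,
$$\mathbb E\sum_iR_i=\|\Delta\|_p^p .$$

Fix a pair $\{a,a'\}$. Call step $i$ *relevant* if exactly one of $a,a'$ lies in the union of the two clusters being merged. At such a step, name the representatives so that this point is represented by $x$ and the other point by $z\notin\{x,y\}$. Put
$$\xi_i=\mathbf 1[y\text{ is kept}],\qquad \pi_i=m(y)/W_i,\qquad \delta_i=|d(x,z)-d(y,z)|.$$
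Since $x,y$ are the closest representatives, $\delta_i=\mathrm{tp}(x,y,z)$. At other steps put $\xi_i=\pi_i=\delta_i=0$. The quantities $W_i,\pi_i,\delta_i$ are $\mathcal F_{i-1}$-measurable, and $\mathbb E[\xi_i\mid\mathcal F_{i-1}]=\pi_i$.

The distance between the representatives of $a$ and $a'$ starts at $d(a,a')$. It changes by $\xi_i\delta_i$ in absolute value at each step before their clusters merge, and it equals $u(a,a')$ just before that merge. With $S_i=\sum_{j\le i}\xi_j\delta_j$, we get
$$|d(a,a')-u(a,a')|\le S_{n-1}.$$

At step $i$, the sum of $\pi_iW_i\delta_i^p$ over all pairs is $2R_i$, since each of the two merged clusters contributes $R_i$. Therefore
$$\sum_{\{a,a'\}}\mathbb E\sum_i\pi_iW_i\delta_i^p=2\|\Delta\|_p^p. \tag{7}$$
Since $W_i\ge2$, this proves the case $p=1$.

Now let $\kappa=p-1>0$ and $\gamma_i=W_i^{-1/\kappa}\le1$. At a relevant step, the cluster of $a$ or of $a'$ grows from some size $k$ to $W_i$, and
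$$\pi_i\gamma_i=(W_i-k)W_i^{-1-1/\kappa}\le\int_k^{W_i}t^{-1-1/\kappa}\,dt.$$
For each of the two points, these intervals lie in $[1,\infty)$ and do not overlap. So in every run,
$$\sum_i\pi_i\gamma_i\le2\kappa. \tag{8}$$

By convexity, $(S+\delta)^p\le(1+\eta)^\kappa S^p+(1+1/\eta)^\kappa\delta^p$ for all $S,\delta\ge0$ and $\eta>0$. With $\eta=\gamma_i/(3\kappa)$,
$$(1+\eta)^\kappa\le e^{\gamma_i/3}\le1+\tfrac25\gamma_i,\qquad
(1+1/\eta)^\kappa\le\Big(\frac{1+3\kappa}{\gamma_i}\Big)^\kappa\le(3p)^\kappa W_i .$$
It follows that
$$\mathbb E[S_i^p\mid\mathcal F_{i-1}]\le\big(1+\tfrac25\pi_i\gamma_i\big)S_{i-1}^p+(3p)^\kappa\pi_iW_i\delta_i^p .$$

Let $\Lambda_i=\prod_{j\le i}(1+\frac25\pi_j\gamma_j)$. It is $\mathcal F_{i-1}$-measurable, and $1\le\Lambda_i\le e^{4\kappa/5}$ by (8). Dividing by $\Lambda_i$ and taking expectations gives
$$\mathbb E[S_i^p/\Lambda_i]\le\mathbb E[S_{i-1}^p/\Lambda_{i-1}]+(3p)^\kappa\,\mathbb E[\pi_iW_i\delta_i^p].$$
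Sum over $i$ and use $3e^{4/5}<7$:
$$\mathbb E\,S_{n-1}^p\le(7p)^{p-1}\,\mathbb E\sum_i\pi_iW_i\delta_i^p .$$
Summing over pairs and applying (7) completes the proof. ∎

### Upper bounds

**Case $q\le p$.** Put $k=\min\{q,\ln n\}\ge1$. The vector $\Delta$ has fewer than $n^3$ entries, so $\|\Delta\|_k\le e^3\|\Delta\|_q$. By Proposition 10, some ultrametric $u$ satisfies
$$\|d-u\|_p\le\|d-u\|_k\le7e^3k\,\|\Delta\|_q .$$

**Case $p<q<\infty$.** Hölder's inequality and Proposition 10 give an ultrametric with
$$\|d-u\|_p\le n^{2/p-2/q}\|d-u\|_q\le7q\,n^{2/p-2/q}\|\Delta\|_q .$$

**Case $p<q=\infty$.** This case follows from two published results.

* Frink [F]: if a symmetric function $\rho\ge0$ vanishes exactly on the diagonal and satisfies $\rho(x,z)\le2\max\{\rho(x,y),\rho(y,z)\}$, then there is a metric $\sigma$ with $\rho/4\le\sigma\le\rho$.
* Abraham, Bartal and Neiman [ABN]: there is an absolute constant $C$ such that every $n$-point metric $\sigma$ admits an ultrametric $U\ge\sigma$ for which, for every $\varepsilon\in(0,1)$, all but at most $\varepsilon\binom n2$ pairs satisfy $U\le C\varepsilon^{-1/2}\sigma$.

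We may assume $\delta=\|\Delta\|_\infty>0$. Apply these results with $\rho=2^{d/\delta}$ off the diagonal, and put $u=\delta\log_2(4U)$ on distinct pairs. This is an ultrametric with $u\ge d$. For every $\varepsilon$, we have $u-d\le\delta\log_2(4C\varepsilon^{-1/2})$ outside an $\varepsilon$-fraction of the pairs. Hence
$$\|d-u\|_p^p\le\binom n2\delta^p\int_0^1\big(\log_2(4C\varepsilon^{-1/2})\big)^p\,d\varepsilon=O_p(n^2\delta^p).$$

### Lower bounds

**Part (a).** Let $k=\min\{n,\lceil2^q\rceil+1\}$, with $k=n$ if $q=\infty$. On $\{1,\dots,n\}$, put $d(i,j)=1+\log_2|i-j|$ for distinct $i,j\le k$. Give all other pairs the value $1+\log_2k$.

Only triples inside $\{1,\dots,k\}$ can have $\mathrm{tp}\ne0$, and they have $\mathrm{tp}\le1$. So $\|\Delta\|_q\le k^{3/q}\le64$. Every ultrametric satisfies $u(1,k)\le\max_{i<k}u(i,i+1)$. Therefore
$$\|d-u\|_p\ge\|d-u\|_\infty\ge\tfrac12\log_2(k-1)\ge\tfrac12\min\{q,\log_2(n-1)\}.$$

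**Part (b).** Let $k=\lfloor n/2\rfloor$ and $L=n^2$. On points $x_1,\dots,x_k,y_1,\dots,y_k$, set, for $i\ne j$,
$$d(x_i,y_i)=L,\qquad d(x_i,x_j)=d(y_i,y_j)=2L,\qquad d(x_i,y_j)=2L+1.$$
If $n$ is odd, add a point at distance $2L+1$ from all others.

Only triples containing some pair $\{x_i,y_i\}$ can have $\mathrm{tp}\ne0$, and they have $\mathrm{tp}\le1$. So $\|\Delta\|_q\le n^{2/q}$.

Let $u$ be an ultrametric. If $\|d-u\|_\infty<L/2$, then $u(x_i,y_i)<u(x_i,x_j)$, which forces $u(x_i,x_j)=u(y_i,x_j)$. For each $i<j$, one of these last two pairs then has error at least $1/2$, and all these pairs are distinct. Thus
$$\|d-u\|_p\ge\tfrac12\tbinom k2^{1/p}.$$
The same bound is immediate if $\|d-u\|_\infty\ge L/2$. Hence $F_{p,q}(n)=\Omega(n^{2/p-2/q})$.

### Rooted trees

Lemma 9 shows that the rooted constant on $n+1$ points is at most $2F_{p,q}(n)$.

Conversely, take any dissimilarity on $n$ points and add a large constant to make it a metric. This does not change $\Delta$. It does not change the optimal ultrametric error either, since an optimal fit may be truncated to $[\min d,\max d]$. Add a point $w$ at a common large distance from all the points. Then $\Delta_w=\Delta/2$, and by the four-point condition every $w$-rooted tree metric restricts to an ultrametric on the original points. So the rooted constant is at least $2F_{p,q}(n)$. ∎

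## 6. What remains open

The best constant $C$ in $\mathrm{Tree}(s)\le C\sqrt{b\,\mathrm{Hyp}(s)}$ lies in $[\sqrt2,\sqrt{10}]$, and we do not determine it. The coefficient $2$ in the root-averaged bound $2\binom{n-1}3\mathrm{AvgHyp}(d)$ is attained at $n=4$, by the example in Section 4. We do not know whether it is optimal for large $n$.
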